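\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\hF}{\widehat F}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Minimal Graphs near Corners]
{Sharp Asymptotics for Minimal Graphs\\ in the Hyperbolic Space near Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimal graphs in the hyperbolic space near a corner of the asymptotic boundary formed by $C^{2,\alpha}$-hypersurfaces with positive mean curvatures. In every dimension and without convexity, we prove that the solution in an intersection of tangent balls approximates such a graph up to the boundary, with a relative error $O(|x|^{\alpha})$. For planar corners of any angle less than $\pi$, the error in nontangential regions is $O(|x|^{1+\alpha})$. Both exponents are optimal.
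\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\R^n$, $n\ge2$. The graph of a function $f$ is a minimal hypersurface in $\mathbb H^{n+1}$ with the asymptotic boundary $\partial\Omega$ if
\begin{equation}\label{eq-main}
\begin{split}
Q(f)\equiv\Delta f-\frac{f_if_j}{1+|\nabla f|^2}f_{ij}+\frac nf&=0\quad\text{in }\Omega,\\
f&=0\quad\text{on }\partial\Omega,\\
f&>0\quad\text{in }\Omega.
\end{split}
\end{equation}
Lin \cite{Lin} solved \eqref{eq-main} in bounded $C^2$-domains with nonnegative boundary mean curvature. Han, Shen and Wang \cite[Theorem 3.1]{HSW1} proved that, in any bounded convex domain, \eqref{eq-main} has a unique solution $f\in C(\bar\Omega)\cap C^\infty(\Omega)$ and that this solution is concave.

Near a regular boundary, the leading term of $f$ is determined by the mean curvature $H_{\partial\Omega}$, by which we mean the average of the principal curvatures. If $\Omega$ is a bounded $C^{2,\alpha}$-domain, $\alpha\in(0,1)$, and $H_{\partial\Omega}>0$, then
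\begin{equation}\label{eq-regular}
\bigg|\Big(\frac{H_{\partial\Omega}}{2d}\Big)^{\frac12}f-1\bigg|\le Cd^{\frac\alpha2},
\end{equation}
where $d$ is the distance to $\partial\Omega$. See \cite[(1.2)]{HSW2}, and \cite{HJ} for higher order expansions.

The behavior near a corner was first analyzed by Han, Shen and Wang \cite{HSW2}. They considered a bounded convex domain in $\R^2$ whose boundary near the origin consists of two $C^{2,\alpha}$-curves with positive curvatures, meeting at an angle $\mu\pi<\pi$. Let $h$ be the solution in the intersection of the two osculating discs, and let $T$ be the map which preserves the distances to the two sides. They proved
\begin{equation}\label{eq-HSW}
\Big|\frac{f(x)}{h(Tx)}-1\Big|\le C|x|^\beta\quad\text{for some }\beta\in(0,\alpha/2],
\end{equation}
with $\beta=\alpha/2$ if $\alpha$ is small. Shen and Wang \cite{SW} then studied the nontangential regions $\{d\ge\theta|x|\}$. For convex corners in $\R^n$, they showed that the solution in the tangent cone approximates $f$ in such regions with a relative error $O(|x|)$. For $n=2$ and $\epsilon\in(0,\alpha)$, they obtained in the same regions
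\begin{equation}\label{eq-SW}
|f(x)-h(x)|\le Cf(x)|x|^{1+\alpha-\epsilon},
\end{equation}
provided that $\mu$ is small in terms of $\epsilon$ and $\alpha$.

In this paper, we find the optimal exponents in \eqref{eq-HSW} and \eqref{eq-SW} for all angles, and we extend both estimates to higher dimensions.

Let $S_1,\dots,S_k$, $k\ge2$, be $C^2$-hypersurfaces through the origin. Take $R_0\le1$ such that their signed distance functions $d_j$ are $C^2$ in $B_{R_0}$, and assume that the normals $\nu_j=\nabla d_j(0)$ are distinct. We say that $\Omega$ has a \emph{corner} at $0$ with the faces $S_j$ if
$$\Omega\cap B_{R_0}=\{x\in B_{R_0}:\ d_j(x)>0\text{ for all }j\},$$
if the cone $V=\{x:\nu_j\cdot x>0\text{ for all }j\}$ is nonempty, and if
\begin{equation}\label{eq-simple}
\{\nu_j:\ \nu_j\cdot x=0\}\text{ is linearly independent for each }x\in\bar V\setminus\{0\}.
\end{equation}
The condition \eqref{eq-simple} holds if $\nu_1,\dots,\nu_k$ are linearly independent. In $\R^3$, it holds for any number of faces, as long as each $\nu_j$ is normal to a two-dimensional face of $V$. We write $d=\min_jd_j$ and denote by $H_j$ the mean curvature of $S_j$ at $0$ with respect to $\nu_j$. For $H_j\ge0$, the model domain is
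$$\Omega_*=\bigcap_{j=1}^k\Big\{x:\ \nu_j\cdot x-\frac{H_j}2|x|^2>0\Big\}.$$
If $H_j>0$, the $j$-th set here is the ball of radius $1/H_j$ tangent to $S_j$ at $0$. We denote by $h$ the solution of \eqref{eq-main} in $\Omega_*$. If all $H_j$ vanish, then $\Omega_*=V$ and $h$ is the solution in Theorem \ref{thm-cone}. By a \emph{local solution} we mean a function $f\in C(\bar\Omega\cap B_{R_0})\cap C^2(\Omega\cap B_{R_0})$ which satisfies \eqref{eq-main} within $B_{R_0}$.

Our main result is the following.

\begin{theorem}\label{thm-main}
Let $n\ge2$ and $\alpha\in(0,1]$. Assume that $\Omega\subset\R^n$ has a corner at $0$ with $C^{2,\alpha}$-faces and that $H_j>0$ for all $j$. Then, there exist $r_0>0$ and a $C^1$-diffeomorphism $T$ of $B_{r_0}$, with $T(0)=0$ and $T(\Omega\cap B_{r_0})=\Omega_*\cap T(B_{r_0})$, such that every local solution $f$ satisfies
\begin{equation}\label{eq-est1}
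\Big|\frac{f(x)}{h(Tx)}-1\Big|\le C|x|^\alpha\quad\text{for any }x\in\Omega\cap B_{r_0}.
\end{equation}
The constants $r_0$ and $C$ depend only on $n$, $\alpha$, $R_0$, $\nu_j$, $H_j$ and the $C^{2,\alpha}$-norms of $S_j$. If $\nu_1,\dots,\nu_k$ are linearly independent, then $T$ is $C^{2,\alpha}$ and preserves the distance to each face.
\end{theorem}

For $n=2$, $T$ is the map in \eqref{eq-HSW}. Hence, the exponent $\alpha/2$, which is described as optimal in \cite{HSW2}, can be doubled. There is no conflict with \eqref{eq-regular}. The relevant length is $|(x,f(x))|$, which is comparable to $d^{1/2}$ along the normal at a regular point but to $|x|$ at a corner.

The next result refines \eqref{eq-est1} away from the boundary and allows vanishing curvatures. For $n=2$, the umbilicity assumption is vacuous, and we obtain \eqref{eq-SW} with $\epsilon=0$ for all $\mu\in(0,1)$.

\begin{theorem}\label{thm-refined}
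Let $n\ge2$ and $\alpha\in(0,1]$. Assume that $\Omega\subset\R^n$ has a corner at $0$ with $C^{2,\alpha}$-faces, that $\nu_1,\dots,\nu_k$ are linearly independent, and that each $S_j$ is umbilic at $0$ with $H_j\ge0$. Let $f$ be a local solution and $T$ be a diffeomorphism near $0$ which fixes $0$ and takes the signed distances to the faces of $\Omega$ to those of $\Omega_*$. Then, for any $x\in\Omega$ close to $0$,
\begin{equation}\label{eq-est2}
|f(x)-h(Tx)|\le Cf(x)|x|^\alpha\Big(|x|+\frac{h(Tx)^2}{d(x)}\Big).
\end{equation}
Moreover, for any $\theta>0$ and any $x\in\Omega$ close to $0$ with $d(x)\ge\theta|x|$,
\begin{equation}\label{eq-est3}
|f(x)-h(x)|\le C_\theta f(x)|x|^{1+\alpha}.
\end{equation}
The constants depend on the same quantities as in Theorem \ref{thm-main}, and $C_\theta$ also depends on $\theta$.
\end{theorem}

The exponents in \eqref{eq-est1} and \eqref{eq-est3} cannot be increased, for any $n$, any $\alpha$ and any linearly independent normals; see Theorem \ref{thm-sharp}. Both theorems follow from an estimate for $C^2$-faces with an arbitrary modulus of continuity of the curvatures, Theorem \ref{thm-modulus}. We do not treat cones violating \eqref{eq-simple}, for which the faces of $\Omega$ and of $\Omega_*$ need not meet in the same pattern.

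We now outline the proof. Let $F$ be the solution in $V$. If the normals are independent, the graph of $h$ is the set
$$t=F\Big(x-\frac b2(|x|^2+t^2)\Big),\quad\text{where }\nu_j\cdot b=H_j.$$
We perturb both sides of this relation and use the resulting level sets as barriers. On the right side, we insert the distances to the actual faces and change the coefficients of $t^2$. On the left side, we multiply $t$ by a radial factor. The key is Lemma \ref{lem-gain}. It uses only the equation and the concavity and homogeneity of $F$, and it shows that the radial factor may grow quadratically for every cone. No expansion of $F$ near the faces or edges of $V$ is needed.

Several ideas are taken from earlier work. The model $\Omega_*$, its relation to a cone by a hyperbolic isometry, and the use of concavity in multiplicative barriers are due to \cite{HSW2}. Cones and isometries in higher dimensions were used in \cite{SW}. Maps defined by the distances to the faces appear in the work of Han and Shen \cite{HS} on the Loewner--Nirenberg problem.

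In Section \ref{sec-cones}, we discuss solutions in cones. In Section \ref{sec-barriers}, we construct the barriers. In Section \ref{sec-corners}, we prove Theorems \ref{thm-main} and \ref{thm-refined}. In Section \ref{sec-sharp}, we show that the exponents are optimal.

\section{Solutions in Cones}\label{sec-cones}

In this section, we derive the properties of the solution in $V$ which are needed later. Its existence is known from \cite{HSW2,SW}. We include a short proof, which also yields the concavity and monotonicity. The first lemma is a variant of Lemma 2.1 in those papers.

\begin{lemma}\label{lem-super}
Let $a>0$ and $\beta=1/(2n+1)$. If $A$ is large, then $w=Ax_1(a^2-x_2^2/x_1^2)^{\beta}$ satisfies $Q(w)\le0$ in $\{x\in\R^n:|x_2|<ax_1\}$.
\end{lemma}

\begin{proof}
Write $w=x_1\psi(y)$, with $y=x_2/x_1$. Then,
$$x_1Q(w)=\frac{\psi''(1+y^2+\psi^2)}{1+(\psi-y\psi')^2+\psi'^2}+\frac n\psi .$$
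For $A$ large, we have
$$-\psi\psi''=2n\psi'^2+2\beta A^2(a^2-y^2)^{2\beta-1}\ge2n(1+\psi'^2).$$
The denominator above is at most $1+2\psi^2+2(1+y^2)\psi'^2$. Hence, $Q(w)\le0$.
\end{proof}

\begin{theorem}\label{thm-cone}
There exists a solution $F\in C(\bar V)\cap C^\infty(V)$ of \eqref{eq-main} in $V$ which is concave, is homogeneous of degree one, and satisfies $F(x+y)\ge F(x)$ for any $x,y\in\bar V$.
\end{theorem}

\begin{proof}
For a bounded convex domain $U\subset V$, let $f_U$ be the concave solution in $U$ given by \cite[Theorem 3.1]{HSW1}. By the maximum principle, $f_U$ increases with $U$. Set
$$F=\sup_Uf_U=\lim_{m\to\infty}f_{V\cap B_m}.$$
For $i\ne j$, the wedge $\{\nu_i\cdot x>0,\ \nu_j\cdot x>0\}$ contains $V$, and the corresponding function in Lemma \ref{lem-super} bounds every $f_U$. Hence, $F$ is finite and concave, and it tends to zero at $\partial V$. By the concavity, the gradients of $f_{V\cap B_m}$ are locally uniformly bounded. The interior estimates \cite[Chapters 6 and 13]{GT} then show that $F$ is a smooth solution. The family of domains $U$ is preserved by dilations and by translations by $y\in\bar V$. This gives the remaining assertions.
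\end{proof}

We extend $F$ by zero to a continuous function in $\R^n$ and fix $C_F$ with $F(x)\le C_F|x|$. We also fix a vector $v$ with $\nu_j\cdot v\ge1$ for all $j$. Let $s\in V$ and $p=\nabla F(s)$. By the monotonicity, $p$ belongs to the dual cone of $V$. By the concavity and homogeneity, $p\cdot v\ge F(v)$. Therefore,
\begin{equation}\label{eq-p}
p=\sum_jp_j\nu_j,\qquad p_j\ge0,\qquad \frac{F(v)}{|v|}\le|p|\le\sum_jp_j\le|v||p|.
\end{equation}

To express $F$ by the distances to the faces, we set, for $y\in\R^k$,
$$\hF(y)=\sup\{F(x):\ \nu_j\cdot x\le y_j\text{ for all }j\}.$$
The function $F$ is invariant under translations along $\bigcap_j\nu_j^\perp$, and the set $\{x\in\bar V:\nu_j\cdot x\le y_j\text{ for all }j\}$ is compact modulo this subspace. Thus, $\hF$ is finite, nondecreasing and homogeneous of degree one, and it is positive exactly in $(0,\infty)^k$. It is continuous in $(0,\infty)^k$ by the monotonicity and homogeneity, and at the other points by the compactness just mentioned. With $\nu\cdot x=(\nu_1\cdot x,\dots,\nu_k\cdot x)$, we have
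$$\hF(\nu\cdot x)=F(x).$$
When a scalar is added to a vector in $\R^k$, it is added to each component.

Next, we write the equation for level sets. Points in $\R^{n+1}_+$ are denoted by $X=(x,t)$, and we set
$$r=|X|,\qquad \sigma=\frac tr.$$
For a hyperplane $P\subset\R^{n+1}$, let $\nabla_P$ be the projection of the Euclidean gradient to $P$ and set
$$\cL u=\tr_P\nabla^2u-\frac ntu_t.$$
Then, $\cL(uw)=u\cL w+w\cL u+2\nabla_Pu\cdot\nabla_Pw$ and
\begin{equation}\label{eq-L}
\cL x_i=0,\qquad\cL(r^2)=0,\qquad\cL t=-\frac nt,\qquad\cL r=-\frac{|\nabla_Pr|^2}r.
\end{equation}
If $\nabla\Phi\ne0$, we denote by $\cM\Phi$ the value of $\cL\Phi$ for $P=(\nabla\Phi)^\perp$. In particular,
\begin{equation}\label{eq-graph}
\cM(w(x)-t)=Q(w)-\frac nw+\frac nt.
\end{equation}
Whether $\cM\Phi$ vanishes on $\{\Phi=0\}$ depends only on this hypersurface and not on its defining function.

Consider $\Phi=F(Y)-Z$, where $Y$ is an $\R^n$-valued $C^2$-function and $Z$ is a positive $C^2$-function. At a zero of $\Phi$, set
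$$s=\frac YZ,\qquad p=\nabla F(s),\qquad-\nabla^2F(s)=\sum_a\xi_a\otimes\xi_a,$$
where the vectors $\xi_a\in\R^n$ exist by the concavity. By the homogeneity, $F(s)=p\cdot s=1$ and $\xi_a\cdot s=0$. For constant vectors $\eta\in\R^n$, define
$$G(\eta)=|\nabla(\eta\cdot Y)-(\eta\cdot s)\nabla Z|^2.$$
Then, $|\nabla\Phi|^2=G(p)$. If $G(p)>0$ and $P=(\nabla\Phi)^\perp$, we have
$$|\nabla_P(\xi_a\cdot Y)|^2=\min_{\ell\in\R}|\nabla(\xi_a\cdot Y)+\ell\nabla\Phi|^2=\min_{\ell\in\R}G(\xi_a+\ell p).$$
Since $\nabla^2F(Y)=Z^{-1}\nabla^2F(s)$, the chain rule yields
\begin{equation}\label{eq-M}
Z\cM\Phi=Zp\cdot\cL Y-\sum_a\min_{\ell}G(\xi_a+\ell p)-Z\cL Z.
\end{equation}
For $m>0$, set
$$J(m)=\sum_a\min_\ell\big(m|\xi_a+\ell p|^2+\ell^2\big).$$
By taking $Y=x$ and $Z=t$ in \eqref{eq-M}, we see that the equation $Q(F)=0$ reads $J(1)=n$. We now estimate $J'(1)$ from below.

\begin{lemma}\label{lem-gain}
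Assume $F(s)=1$, and set $\tau=(1+|p|^2)^{-1/2}$ and $D=J'(1)$. Then,
$$D\ge n\tau^2+\frac n{1+|s|^2},$$
and $|J(m)-n-(m-1)D|\le2(m-1)^2D$ for $|m-1|\le1/2$.
\end{lemma}

\begin{proof}
Write $\xi_a=\xi_a^\perp+\beta_ap/|p|$ with $\xi_a^\perp\cdot p=0$, and set $A_1=\sum|\xi_a^\perp|^2$ and $A_2=\sum\beta_a^2$. Then,
$$J(m)=mA_1+\frac{mA_2}{1+m|p|^2},\qquad n=A_1+\tau^2A_2,\qquad D=A_1+\tau^4A_2.$$
The second assertion follows from
$$J(m)-n-(m-1)D=-(m-1)^2\frac{\tau^4A_2|p|^2}{1+m|p|^2}.$$
Since $p\cdot s=1$, the component of $s$ orthogonal to $p$ has the squared length $|s|^2-|p|^{-2}$. Thus, $\xi_a\cdot s=0$ implies $A_2\le(|p|^2|s|^2-1)A_1$, and hence
$$n\le\tau^2|p|^2(1+|s|^2)A_1.$$
We conclude by noting $D=n\tau^2+\tau^2|p|^2A_1$.
\end{proof}

For $\beta=0$, the next lemma expresses the invariance of minimal hypersurfaces under hyperbolic isometries. The case $\beta>0$ is used only in Section \ref{sec-sharp}.

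\begin{lemma}\label{lem-mobius}
Let $b\in\R^n$, $\beta\ge0$ and $\Phi=F(x-b(r^2/2-\beta))-t$. Then, $\nabla\Phi\neq0$ and $\cM\Phi\le0$ on $\{\Phi=0,\ t>0\}$, with $\cM\Phi=0$ if $\beta=0$.
\end{lemma}

\begin{proof}
Set $Y=x-b(r^2/2-\beta)$ and $Z=t$. Then, $\cL Y=0$, $(\eta\cdot Y)_t=-(\eta\cdot b)t$, and
$$|\nabla(\eta\cdot Y)|^2=|\eta|^2-2(\eta\cdot b)(\eta\cdot Y)+2\beta(\eta\cdot b)^2.$$
With $Y=ts$, we get $G(\eta)=|\eta|^2+(\eta\cdot s)^2+2\beta(\eta\cdot b)^2$. The result follows from \eqref{eq-M} and $J(1)=n$.
\end{proof}

Assume now $H_j\ge0$ and write $H=(H_1,\dots,H_k)$. For $y\in(0,\infty)^k$, the function $t\mapsto\hF(y-Ht^2/2)-t$ is strictly decreasing on $[0,\infty)$ and has a unique zero, which we denote by $g(y)$. Thus,
\begin{equation}\label{eq-g}
g(y)=\hF\Big(y-\frac H2g(y)^2\Big).
\end{equation}
The function $g$ is nondecreasing, and, for $a\ge1$,
\begin{equation}\label{eq-gprop}
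\sqrt a\,g(y)\le g(ay)\le a\,g(y),\qquad H_jg(y)^2\le2y_j,\qquad g(y)\le C|y|.
\end{equation}
For the first two inequalities, we evaluate $\hF(ay-Ht^2/2)-t$ at $t=\sqrt a\,g(y)$ and $t=a\,g(y)$ and use the homogeneity. The other two follow directly from \eqref{eq-g}.

Let $d_j^*$ be the signed distance to the $j$-th face of $\Omega_*$, and set
\begin{equation}\label{eq-rho}
\rho_j=d_j-\frac{H_j}2d_j^2,\qquad\rho_j^*=d_j^*-\frac{H_j}2(d_j^*)^2=\nu_j\cdot x-\frac{H_j}2|x|^2.
\end{equation}
We write $\rho=(\rho_1,\dots,\rho_k)$ and $\rho^*=(\rho^*_1,\dots,\rho^*_k)$.

\begin{lemma}\label{lem-model}
If $\nu_1,\dots,\nu_k$ are linearly independent, then $h=g(\rho^*)$.
\end{lemma}

\begin{proof}
Take $b$ with $\nu_j\cdot b=H_j$. The graph of $g(\rho^*)$ over $\Omega_*$ is the zero set in $\{t>0\}$ of $\Phi=F(x-br^2/2)-t$. On this set, $\Phi_t=-1-t\sum p_jH_j<0$. Hence, $g(\rho^*)$ is smooth, and it satisfies the equation by Lemma \ref{lem-mobius}. It tends to zero at $\partial\Omega_*$ since $g\le\hF$. If $H\ne0$, then $\Omega_*$ is bounded and the solution is unique. If $H=0$, then $g(\rho^*)=F$.
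\end{proof}

\section{Local Barriers}\label{sec-barriers}

In this section, $\Omega$ has a corner at $0$ with $H_j\ge0$, and $f$ is a local solution. Let $\Lambda\ge1$ be a bound for $|\nabla^2d_j|$ and for the absolute values of the principal curvatures of $S_j$ in $B_{R_0}$. Unless stated otherwise, constants depend only on $n$, $R_0$, $\Lambda$ and $\nu_1,\dots,\nu_k$.

We use the maximum principle in the following form, in which the barriers are not required to be graphs.

\begin{lemma}\label{lem-comparison}
Let $\cU\subset\Omega\times(0,\infty)$ be a bounded open set such that $f$ is defined on the projection of $\bar\cU$. Let $\Phi\in C(\bar\cU)$ be $C^2$, with $\nabla\Phi\ne0$, near each of its zeros in $\cU$.

{\rm(i)} If $\cM\Phi\le0$ at these zeros and $\Phi>0$ on $\partial\cU\cap\{t<f(x)\}$, then $\Phi>0$ in $\cU\cap\{t<f(x)\}$.

{\rm(ii)} If $\cM\Phi\ge0$ at these zeros and $\Phi<0$ on $\partial\cU\cap\{t>f(x)\}$, then $\Phi<0$ in $\cU\cap\{t>f(x)\}$.
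\end{lemma}

\begin{proof}
If (i) fails, then $u=f(x)-t$ has a positive maximum over $\bar\cU\cap\{\Phi\le0\}$, attained at a point in $\cU$. Since $\nabla u\ne0$, we have at this point $\Phi=0$ and $\nabla u=m\nabla\Phi$ for some $m>0$, and $\nabla^2u\le m\nabla^2\Phi$ on $(\nabla\Phi)^\perp$. Hence, $\cM u\le m\cM\Phi\le0$. However, $\cM u=n/t-n/f>0$ by \eqref{eq-graph}. For (ii), we consider the negative minimum of $u$ over $\bar\cU\cap\{\Phi\ge0\}$ in the same way.
\end{proof}

We begin with a rough estimate. It is a local form of the comparison used in \cite[Theorem 1.1]{SW}.

\begin{lemma}\label{lem-rough}
There exists $A>0$ such that, for $x\in\Omega$, $t>0$ and $r<R_0/2$,
\begin{align*}
t<\hF(\nu\cdot x+Ar^2)&\quad\text{if }t<f(x),\\
t>\hF(\nu\cdot x-Ar^2)&\quad\text{if }t>f(x).
\end{align*}
Moreover, there exists $C_0>2C_F$ such that $f(x)<C_0|x|$ for $x\in\Omega$ close to $0$.
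\end{lemma}

\begin{proof}
Take $\Phi^\pm=F(x\pm A'r^2v)-t$ in $\cU=\{x\in\Omega,\ t>0,\ r<R_0/2\}$, with $A'\ge\Lambda$. Note $|d_j-\nu_j\cdot x|\le\Lambda|x|^2$. Hence, $\Phi^+>0$ if $t=0$ and $x\in\Omega$, and $\Phi^-=-t$ if $x\in\partial\Omega$. For $A'$ large, we also have $\Phi^+>0$ and $\Phi^-=-t$ on $\{r=R_0/2\}$. Lemmas \ref{lem-mobius} and \ref{lem-comparison} yield the two inequalities, with $A=A'\max_j\nu_j\cdot v$.

The first inequality gives $t\le C(|x|+t^2)$ whenever $t<f(x)$ and $r<R_0/2$. This is false for $t=3C|x|$ if $|x|$ is small. Therefore, $f(x)\le3C|x|$.
\end{proof}

The condition \eqref{eq-simple} is used only through the next lemma.

\begin{lemma}\label{lem-fields}
There exist $c_0>0$ and smooth maps $\zeta_1,\dots,\zeta_k:\R^n\setminus\{0\}\to\R^n$, homogeneous of degree zero, such that, for all $i$ and $j$, $\nu_j\cdot\zeta_i=\delta_{ij}$ in
$$\Gamma_j=\{x:\ \nu_j\cdot x<c_0|x|,\ \ \nu_l\cdot x>-c_0|x|\text{ for all }l\}.$$
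\end{lemma}

\begin{proof}
By \eqref{eq-simple} and compactness, if $c_0$ is small, then $\{\nu_j:u\in\bar\Gamma_j\}$ is linearly independent for every unit vector $u$. A small neighborhood of $u$ meets no other $\Gamma_j$, so the required linear equations have constant solutions there. We glue these solutions by a partition of unity on the sphere.
\end{proof}

Let $x\ne0$ satisfy $\nu_l\cdot x>-c_0|x|$ for all $l$, as is the case for all small $x\in\bar\Omega\setminus\{0\}$. We call an index $j$ \emph{near} at $x$ if $x\in\Gamma_j$, and \emph{far} otherwise. For a far index, $\nu_j\cdot x\ge c_0|x|$. Set
$$\cU_R=\{(x,t):\ x\in\Omega,\ 0<t<C_0|x|,\ r<R\}.$$
In this set, $r$ and $|x|$ are comparable. The following is the main estimate of the paper.

\begin{theorem}\label{thm-barrier}
For any $b\in\R^n$, there exist $C>0$ and $R_*\in(0,1)$, depending also on $|b|$, with the following property. Let $0<R\le R_*$ and $0\le\varepsilon_0\le\varepsilon_1\le\Lambda$. Assume, for any $j$, any $q\in S_j\cap B_{R_0}$ and any principal curvature $\kappa$ of $S_j$ at $q$,
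\begin{equation}\label{eq-hyp}
|H_{S_j}(q)-H_j|\le\varepsilon_0+\frac{|q|}R,\qquad|\kappa-\nu_j\cdot b|\le\varepsilon_1+\frac{|q|}R.
\end{equation}
Set $\delta=\varepsilon_0+r/R$ and $\gamma=r(\varepsilon_1+r/R)$. Then, in $\cU_{R/2}$,
\begin{align*}
(1-C\gamma)t\le\hF\Big(\rho-\frac H2t^2+C\delta t^2\Big)&\quad\text{if }t\le f(x),\\
(1+C\gamma)t\ge\hF\Big(\rho-\frac H2t^2-C\delta t^2\Big)&\quad\text{if }t\ge f(x).
\end{align*}
\end{theorem}

\begin{proof}
We work in $\bar\cU_R$ and choose $R_*$ last. Note $\gamma\le(\Lambda+1)r$. Upper signs refer to the upper barrier and lower signs to the lower barrier.

{\it Step 1.} We first construct a pair of functions for each face. Let $q$ be the point on $S_j$ closest to $x$, so that $|q|\le2|x|$. Consider
$$B_j=\nabla^2(\rho_j-\rho_j^*)=(1-H_jd_j)\nabla^2d_j+H_j(I-\nabla d_j\otimes\nabla d_j).$$
By the formula for $\nabla^2d_j$ in \cite[Section 14.6]{GT}, $B_j\nabla d_j=0$ and the remaining eigenvalues of $B_j$ are
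\begin{equation}\label{eq-eigen}
\frac{H_j-\kappa}{1-\kappa d_j},
\end{equation}
where $\kappa$ runs over the principal curvatures at $q$. At the origin, \eqref{eq-hyp} gives $|H_j-\nu_j\cdot b|\le\varepsilon_1$. Hence, for all small $x$,
\begin{equation}\label{eq-B}
|B_j|\le C\Big(\varepsilon_1+\frac{|x|}R\Big),\qquad|\tr B_j|\le C\Big(\varepsilon_0+\frac{|x|}R\Big).
\end{equation}
Let $P$ be any hyperplane, $N$ its unit normal, and $N'$ the horizontal part of $N$. The component of $N'$ orthogonal to $\nabla d_j$ has length at most $|\nabla_Pd_j|$. Since $\cL(\rho_j^*-H_jt^2/2)=0$ by \eqref{eq-L}, we obtain
$$\Big|\cL\Big(\rho_j-\frac{H_j}2t^2\Big)\Big|=|\tr B_j-B_j(N',N')|\le C\delta+C\varepsilon_1|\nabla_Pd_j|^2.$$
Set $\chi(y)=\max\{2y-1,0\}^3$. By \eqref{eq-L} and $n\ge2$, we also have
\begin{gather*}
\cL(d_j^2)\ge2|\nabla_Pd_j|^2-Cr,\qquad\big|\cL\big(R^2\chi(r/R)\big)\big|\le C\frac rR,\\
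\cL\Big(\frac{\delta t^2}2\Big)\le-\varepsilon_0+(2\sigma-1)\frac rR.
\end{gather*}
Define
$$Y_j=\rho_j-\frac{H_j}2t^2\pm\Big(-M\varepsilon_1d_j^2+K_0R^2\chi\Big(\frac rR\Big)+K_1\frac{\delta t^2}2\Big).$$
We first fix $M$ such that the terms containing $|\nabla_Pd_j|^2$ have a nonpositive sum in the bound for $\pm\cL Y_j$. Next, with $A$ as in Lemma \ref{lem-rough}, we fix $K_0$ such that, for any $K_1\ge0$,
\begin{equation}\label{eq-outer}
\pm(Y_j-\nu_j\cdot x)\ge Ar^2\quad\text{on }\{r=R\}.
\end{equation}
Then, $\pm\cL Y_j\le(C-K_1)\varepsilon_0+(C+K_1(2\sigma-1))r/R$, with $C$ independent of $K_1$. By fixing $K_1$ large, we get, for every $P$,
\begin{equation}\label{eq-LY}
\pm\cL Y_j\le-\frac rR\quad\text{if }\sigma\le\frac14,\qquad\pm\cL Y_j\le C\frac rR\quad\text{for all }\sigma.
\end{equation}
From now on, constants may depend on $M$, $K_0$ and $K_1$.

{\it Step 2.} We now combine the $Y_j$ into one $\R^n$-valued function. Set
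$$W_j=Y_j-\nu_j\cdot\Big(x-\frac b2r^2\Big),\qquad W=\sum_jW_j\zeta_j(x),\qquad Y=x-\frac b2r^2+W.$$
The function $W_j$ is the sum of $\rho_j-\rho_j^*$, of $(\nu_j\cdot b-H_j)r^2/2$, and of the three correction terms in $Y_j$. Note that $\rho_j-\rho_j^*$ and its gradient vanish at $0$, and that $r\ge R/2$ on the support of $\chi(r/R)$. By \eqref{eq-B}, we obtain
\begin{equation}\label{eq-W}
|W|+r|\nabla W|+r^2|\nabla^2W|\le Cr\gamma,\qquad|W_t|\le C\sigma\gamma,
\end{equation}
and the same bounds for each $W_j$. If $j$ is near, then $\nu_j\cdot Y=Y_j$ in a neighborhood of the point. If $j$ is far, then $\nu_j\cdot Y\ge cr$ and $|\nu_j\cdot Y-Y_j|\le Cr\gamma$. The monotonicity and homogeneity of $\hF$ imply
\begin{equation}\label{eq-FY}
(1-C\gamma)\hF(Y_1,\dots,Y_k)\le F(Y)\le(1+C\gamma)\hF(Y_1,\dots,Y_k).
\end{equation}

For a large constant $K\ge2$ to be determined, set
$$\lambda=K\gamma,\qquad z=1\mp\lambda,\qquad Z=tz,\qquad\Phi=F(Y)-Z.$$
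We take $R_*$ so small, depending on $K$, that
\begin{equation}\label{eq-small}
K(r+\lambda)\le1,\quad\text{and hence}\quad\lambda(r+\lambda)\le\gamma.
\end{equation}
The function $z$ depends only on $r$, and $r|z'|\le2\lambda$ and $r^2|z''|\le2\lambda$. In Steps 3 and 4, the constants $C$, $c$ and those in $O(\cdot)$ are independent of $K$.

{\it Step 3.} We claim that, for $K$ large,
\begin{equation}\label{eq-claim}
\nabla\Phi\ne0\quad\text{and}\quad\pm\cM\Phi\le0\quad\text{on }\cU_R\cap\{\Phi=0\}.
\end{equation}
Fix a zero of $\Phi$ and let $s,p,\xi_a,G,\tau,D$ be as in Section \ref{sec-cones}. Since $Y=x+O(r^2)$, we have $Z^2(1+|s|^2)=Z^2+|Y|^2\le r^2(1+C(r+\lambda))$. By Lemma \ref{lem-gain}, \eqref{eq-small} and $n\ge2$,
\begin{equation}\label{eq-D}
D\ge2\tau^2+2\Big(1-\frac CK\Big)\sigma^2\ge\tau^2+\sigma^2.
\end{equation}
We examine the three terms in \eqref{eq-M} separately.

For the middle term, take $\eta\in\R^n$ and write $u=\eta\cdot Y$ and $\ell=\eta\cdot s$. At the given point, $u=\ell Z$ and hence $\sigma|\ell|\le C|\eta|$. By \eqref{eq-W},
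\begin{gather*}
|\nabla u|^2=|\eta|^2-2(\eta\cdot b)\ell Z+O(\gamma|\eta|^2),\\
u_t=-(\eta\cdot b)t+O(\sigma\gamma|\eta|),\qquad X\cdot\nabla u=\ell Z+O(r^2|\eta|).
\end{gather*}
Since $\nabla Z=z\nabla t+\sigma z'X$ and $r^2|z'|\le2\gamma$, we get
\begin{align*}
\nabla u\cdot\nabla Z&=-(\eta\cdot b)Z+\sigma z'\ell Z+O(\sigma\gamma|\eta|),\\
|\nabla Z|^2&=z^2+2\sigma z'Z+t^2z'^2.
\end{align*}
In $G(\eta)=|\nabla u-\ell\nabla Z|^2$, the terms containing $\eta\cdot b$ cancel, and so do those containing $\sigma z'Z$. Moreover, $\ell^2t^2z'^2\le4\lambda^2\sigma^2\ell^2\le C\gamma|\eta|^2$. Therefore,
$$G(\eta)=(1+O(\gamma))|\eta|^2+z^2(\eta\cdot s)^2.$$
In particular, $|\nabla\Phi|^2=G(p)\ge(1+|p|^2)/4$. It also follows that the sum in \eqref{eq-M} equals $z^2J(m)$ for some $m=z^{-2}(1+O(\gamma))=1\pm2\lambda+O(\gamma)$. By Lemma \ref{lem-gain} and $\lambda^2\le\gamma$,
\begin{equation}\label{eq-term2}
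\sum_a\min_\ell G(\xi_a+\ell p)=nz^2\pm2K\gamma D+O(\gamma D).
\end{equation}

For the last term, \eqref{eq-L} gives
$$Z\cL Z=-nz^2+zt^2\Big(z''-\frac{z'}r\Big)|\nabla_Pr|^2+2ztz'\,\nabla_Pt\cdot\nabla_Pr.$$
By $p\cdot Y=Z$, we have $X\cdot\nabla\Phi=O(|p|r^2+\lambda r)$. Also, $\Phi_t=O(|p|t+1)$. Thus, the unit normal $N=\nabla\Phi/|\nabla\Phi|$ satisfies $N\cdot\nabla r=O(r+\lambda)$ and $N\cdot\nabla t=O(\sigma+\tau)$, and hence
$$|\nabla_Pr|^2=1+O((r+\lambda)^2),\qquad\nabla_Pt\cdot\nabla_Pr=\sigma+O\big((r+\lambda)(\sigma+\tau)\big).$$
Write $\gamma=\gamma_1+\gamma_2$, with $\gamma_1=\varepsilon_1r$ and $\gamma_2=r^2/R$. By \eqref{eq-small} and \eqref{eq-D},
\begin{equation}\label{eq-term3}
\begin{split}
Z\cL Z&=-nz^2+\sigma^2(r^2z''+rz')+O(\gamma D)\\
&=-nz^2\mp K\sigma^2(\gamma_1+4\gamma_2)+O(\gamma D).
\end{split}
\end{equation}

For the first term, we use \eqref{eq-p}. All terms in the identity $\sum_jp_j\,\nu_j\cdot Y=Z$ are nonnegative, so that
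\begin{equation}\label{eq-far}
p_j\le C\sigma\quad\text{if }j\text{ is far}.
\end{equation}
By \eqref{eq-W}, $|\cL Y|=|\cL W|\le C\gamma/r$. Hence,
\begin{equation}\label{eq-term1}
\pm Zp\cdot\cL Y\le E+C\gamma\sigma^2,\qquad\text{where }E=\pm Z\sum_{j\text{ near}}p_j\cL Y_j.
\end{equation}

By substituting \eqref{eq-term2}, \eqref{eq-term3} and \eqref{eq-term1} in \eqref{eq-M}, we obtain
$$\pm Z\cM\Phi\le E-(2K-C)\gamma D+K\sigma^2(\gamma_1+4\gamma_2).$$
For $K$ large, \eqref{eq-D} implies $(2K-C)D\ge2K\tau^2+(4K-C_1)\sigma^2$, with $C_1$ independent of $K$. The terms $4K\gamma_2\sigma^2$ cancel, and, for $K\ge C_1$,
\begin{equation}\label{eq-final}
\pm Z\cM\Phi\le E-2K\gamma_2\tau^2+C_1\gamma_2\sigma^2.
\end{equation}
We distinguish two cases, with a small $\sigma_0\in(0,1/4)$ independent of $K$.

{\it Case 1: $\sigma\le\sigma_0$.} By \eqref{eq-p} and \eqref{eq-far}, $\sum_{j\text{ near}}p_j\ge c$ if $\sigma_0$ is small. Then, \eqref{eq-LY} gives $E\le-c\sigma\gamma_2$. By fixing $\sigma_0\le c/C_1$, we make the right-hand side of \eqref{eq-final} nonpositive.

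{\it Case 2: $\sigma>\sigma_0$.} Now, $F(s)=1$ and $|s|\le C/\sigma_0$. Hence, $s$ lies in a fixed compact subset of $V$, so that $|p|\le C$ and $\tau\ge c$. By \eqref{eq-LY}, $E\le C\gamma_2$. The right-hand side of \eqref{eq-final} is negative for $K$ large.

This proves \eqref{eq-claim}.

{\it Step 4.} It remains to check the boundary conditions in Lemma \ref{lem-comparison}. We take $K$ larger than the constant in \eqref{eq-FY}.

Consider the upper barrier at a point of $\partial\cU_R$ with $t<f(x)$. Then, $x\in\Omega$, and either $t=0$ or $r=R$. If $t=0$, all $Y_j$ are positive and hence $\Phi>0$. If $t>0$ and $r=R$, then \eqref{eq-FY}, \eqref{eq-outer} and Lemma \ref{lem-rough} give
$$F(Y)\ge(1-C\gamma)\hF(\nu\cdot x+Ar^2)>(1-C\gamma)t\ge Z.$$

Consider the lower barrier at a point of $\partial\cU_R$ with $t>f(x)$. If $x\in\partial\Omega$, then $d_j=0$ for some $j$, and hence $Y_j\le0$ and $F(Y)=0<Z$. If $t=C_0|x|$, then $F(Y)\le2C_F|x|<Z$. If $x\in\Omega$ and $r=R$, then
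$$F(Y)\le(1+C\gamma)\hF(\nu\cdot x-Ar^2)<(1+C\gamma)t\le Z.$$

By Lemma \ref{lem-comparison} and continuity, we have $\pm\Phi\ge0$ in $\cU_R\cap\{\pm(f(x)-t)\ge0\}$. In $\cU_{R/2}$, the term containing $\chi$ vanishes, so that
$$\pm\Big(Y_j-\rho_j+\frac{H_j}2t^2\Big)\le K_1\frac{\delta t^2}2.$$
The theorem now follows from \eqref{eq-FY}.
\end{proof}

\section{Singular Points with Nonnegative Mean Curvatures}\label{sec-corners}

In this section, we compare $f$ with $g(\rho)$, where $g$ and $\rho$ are defined by \eqref{eq-g} and \eqref{eq-rho}. This function depends on $x$ only through the distances $d_1,\dots,d_k$.

\begin{theorem}\label{thm-modulus}
Assume that $\Omega$ has a corner at $0$ with $C^2$-faces and $H_j\ge0$, and let $f$ be a local solution. Let $\omega$ be a concave function on $[0,\infty)$, with $\omega(y)\ge y$, such that $|H_{S_j}(q)-H_j|\le\omega(|q|)$ on $S_j\cap B_{R_0}$ for all $j$. Then, for any $x\in\Omega$ with $\omega(|x|)\le c$,
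\begin{equation}\label{eq-mod1}
|f-g(\rho)|\le Cf\Big(|x|+\omega(|x|)\frac{g(\rho)^2}d\Big).
\end{equation}
If, in addition, $\nu_1,\dots,\nu_k$ are linearly independent and all principal curvatures $\kappa$ of $S_j$ satisfy $|\kappa(q)-H_j|\le\omega(|q|)$ on $S_j\cap B_{R_0}$, then
\begin{equation}\label{eq-mod2}
|f-g(\rho)|\le Cf\,\omega(|x|)\Big(|x|+\frac{g(\rho)^2}d\Big).
\end{equation}
Here, $c$ and $C$ are positive constants depending only on $n$, $R_0$, $\Lambda$ and $\nu_1,\dots,\nu_k$.
\end{theorem}

\begin{proof}
Fix $x$ and set $\varepsilon_0=\omega(|x|)$ and $R=R_*|x|/\varepsilon_0\le R_*$. The function $\omega$ is nondecreasing and concave, and hence $\omega(y)\le\varepsilon_0+y/R$ for all $y$. For \eqref{eq-mod1}, we take $b=0$ and $\varepsilon_1=\Lambda$. For \eqref{eq-mod2}, we take $\varepsilon_1=\varepsilon_0$ and the shortest vector $b$ with $\nu_j\cdot b=H_j$. In both cases, \eqref{eq-hyp} holds.

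For $0<t\le f(x)$, Lemma \ref{lem-rough} gives $r\le C|x|$, so that $r/R\le C\varepsilon_0$. If $c$ is small, then $(x,t)\in\cU_{R/2}$, $\delta\le C\varepsilon_0$ and $\gamma\le C\varepsilon_1|x|$. Note also $\rho_j\ge d/2$. For a suitable $C$, set
$$\lambda=C\varepsilon_1|x|\le\frac14,\qquad e(t)=C\varepsilon_0\frac{t^2}d.$$
Then, Theorem \ref{thm-barrier} yields
\begin{align*}
(1-\lambda)t&\le\hF\Big((1+e(t))\rho-\frac H2t^2\Big)\quad\text{for }0<t\le f,\\
(1+\lambda)f&\ge\hF\Big((1-e(f))\rho-\frac H2f^2\Big).
\end{align*}
Since $H_j\ge0$, these inequalities remain true if we replace $t^2$ by $(1-\lambda)^2t^2$ and $f^2$ by $(1+\lambda)^2f^2$ in the terms containing $H$. Write $g=g(\rho)$. By the definition of $g$ and \eqref{eq-gprop},
\begin{equation}\label{eq-two}
(1-\lambda)t\le(1+e(t))g\quad\text{for }0<t\le f,\qquad(1+\lambda)f\ge(1-e(f))g,
\end{equation}
where the second inequality is trivial if $e(f)\ge1$.

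We claim $|f-g|\le(\lambda+16e(g))f$, which is the desired result. If $f\le g$, then
$$g-f\le\lambda f+e(f)g\le(\lambda+e(g))f.$$
If $f>g$, we may assume $e(g)<1/16$. The first inequality in \eqref{eq-two} then fails for $t=2g$. Hence, $f<2g$ and
$$f-g\le\lambda f+e(f)g\le(\lambda+4e(g))f.$$
This proves the claim.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $\omega(y)=Ly^\alpha+y$, with $L$ determined by the $C^{2,\alpha}$-norms of the faces. By \eqref{eq-gprop}, $g(\rho)^2/d\le2/\min_jH_j$. We apply \eqref{eq-mod1} to $f$ in $\Omega$ and to $h$ in $\Omega_*$. The two corners have the same $\nu_j$ and $H_j$, and therefore the same function $g$. Hence,
\begin{equation}\label{eq-both}
f=(1+O(|x|^\alpha))\,g(\rho),\qquad h=(1+O(|x|^\alpha))\,g(\rho^*).
\end{equation}

With $\zeta_j$ as in Lemma \ref{lem-fields}, set $\Psi(0)=0$ and
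$$\Psi(x)=x+\sum_j\big(d_j(x)-\nu_j\cdot x\big)\zeta_j(x).$$
Then, $|\nabla\Psi-I|\le C|x|$, and $\Psi$ is a $C^1$-diffeomorphism near $0$. Suppose that $x$ is small and that either $x\in\Omega$ or $\Psi(x)\in V$. Then, $\nu_l\cdot x\ge-C|x|^2$ for all $l$. If $j$ is near at $x$, then $\nu_j\cdot\Psi=d_j$. If $j$ is far, then $\nu_j\cdot\Psi$ and $d_j$ are both positive and their ratio is $1+O(|x|)$. Thus, $x\in\Omega$ if and only if $\Psi(x)\in V$, and in this case $\nu_j\cdot\Psi=(1+O(|x|))d_j$ for all $j$.

Define $\Psi_*$ in the same way with $d_j^*$, and set $T=\Psi_*^{-1}\circ\Psi$. Near $0$, $T$ maps $\Omega$ onto $\Omega_*$, $|Tx|$ is comparable to $|x|$, and
$$\rho_j^*(Tx)=(1+O(|x|))\rho_j(x)\quad\text{for }x\in\Omega.$$
By \eqref{eq-gprop}, $g(\rho^*(Tx))=(1+O(|x|))g(\rho(x))$. Together with \eqref{eq-both}, this proves \eqref{eq-est1}.

If the normals are linearly independent, we take constant vectors $\zeta_i$ with $\nu_j\cdot\zeta_i=\delta_{ij}$. Then, $T$ is $C^{2,\alpha}$ and $d_j^*(Tx)=d_j(x)$ for all $j$.
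\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-refined}]
By Lemma \ref{lem-model}, $h(Tx)=g(\rho(x))$. Since $S_j$ is $C^{2,\alpha}$ and umbilic at $0$, its principal curvatures satisfy $|\kappa(q)-H_j|\le L|q|^\alpha$. Hence, \eqref{eq-mod2} with $\omega(y)=Ly^\alpha+y$ implies \eqref{eq-est2}.

Now assume $d(x)\ge\theta|x|$. By \eqref{eq-gprop}, $g(\rho)^2/d\le C|x|/\theta$, so that $g(\rho)=(1+O(|x|^{1+\alpha}))f$. By \eqref{eq-eigen}, $|\nabla^2(\rho_j-\rho_j^*)|\le C|x|^\alpha$ in a full neighborhood of $0$. Therefore,
$$\rho_j^*=\rho_j+O(|x|^{2+\alpha})=(1+O(|x|^{1+\alpha}))\rho_j.$$
In particular, $x\in\Omega_*$, and \eqref{eq-gprop} gives $h(x)=g(\rho^*)=(1+O(|x|^{1+\alpha}))g(\rho)$. This proves \eqref{eq-est3}.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm-main} uses the H\"older continuity of the mean curvatures only. For $C^2$-faces with $H_j>0$, it gives \eqref{eq-est1} with $\omega(|x|)$ in place of $|x|^\alpha$, for any $\omega$ as in Theorem \ref{thm-modulus} with $\omega(0+)=0$. In particular, $f(x)/h(Tx)\to1$ as $x\to0$.
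\end{remark}

\section{Optimality of the Exponents}\label{sec-sharp}

In this section, we show by a single example that both exponents are attained. Let $\alpha\in(0,1]$, let $\nu_1,\dots,\nu_k$ be linearly independent unit vectors in $\R^n$, $2\le k\le n$, and set
$$\varphi_j(x)=\nu_j\cdot x-\frac12|x|^2-|x|^{2+\alpha},\qquad\Omega=\{x:\ \varphi_j(x)>0\text{ for all }j\}.$$
This is a bounded convex domain with a corner at $0$. Its faces are $C^{2,\alpha}$ and are umbilic at $0$, with $H_j=1$.

\begin{theorem}\label{thm-sharp}
Let $f$ be the solution of \eqref{eq-main} in this domain, and let $T$ be as in Theorem \ref{thm-main}. Then,
\begin{equation}\label{eq-sharp1}
\limsup_{\Omega\ni x\to0}|x|^{-\alpha}\Big|\frac{f(x)}{h(Tx)}-1\Big|>0.
\end{equation}
Moreover, for any $\theta>0$, there exists $c>0$ such that, for any $x\in\Omega$ close to $0$ with $d(x)\ge\theta|x|$,
\begin{equation}\label{eq-sharp2}
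f(x)\le(1-c|x|^{1+\alpha})\min\{h(x),h(Tx)\}.
\end{equation}
\end{theorem}

\begin{proof}
Set $m(x)=1+(2+\alpha)|x|^\alpha$. A direct calculation gives
\begin{equation}\label{eq-phi}
\nabla^2\varphi_j\le-mI\quad\text{in }\R^n,\qquad|\nabla\varphi_j|^2=1+\alpha m|x|^{2+\alpha}\quad\text{on }S_j.
\end{equation}
Hence, $H_{S_j}(q)\ge1+|q|^\alpha$ for $q\in S_j$ close to $0$.

Take a small $q\in\partial\Omega$ which lies on $S_1$ and on no other face. There are bounded $C^{2,\alpha}$-domains $\Omega'\subset\Omega\subset\Omega''$, with positive boundary curvatures, which agree with $\Omega$ near $q$. Indeed, we take $\Omega''=\{\varphi_1>0\}$ and define $\Omega'$ by a regularized minimum of the $\varphi_j$. By the maximum principle and \eqref{eq-regular}, we have $f^2/(2d)\to1/H_{S_1}(q)$ as $x\to q$. The same argument applies to $h$ at $Tq$, where the mean curvature is $1$. Since $T$ preserves the distances,
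$$\lim_{x\to q}\frac{f(x)}{h(Tx)}=H_{S_1}(q)^{-\frac12}\le(1+|q|^\alpha)^{-\frac12}.$$
Letting $q\to0$, we obtain \eqref{eq-sharp1}.

Next, fix a small $x_0\in\Omega$ with $d(x_0)\ge\theta|x_0|$, and set
$$a=\Big(1+\frac\alpha2\Big)|x_0|^\alpha,\qquad\beta'=\frac\alpha2|x_0|^{2+\alpha}.$$
By convexity, $|x|^{2+\alpha}\ge a|x|^2-\beta'$, with equality at $x_0$. Take $b$ with $\nu_j\cdot b=1+2a$ and $\beta=\beta'/(1+2a)$. The function in Lemma \ref{lem-mobius} is then
$$\Phi=\hF\Big(\nu\cdot x-\Big(\frac12+a\Big)r^2+\beta'\Big)-t,$$
and it is positive on $\Omega\times\{0\}$. We apply Lemma \ref{lem-comparison}(i) in $\Omega\times(0,1+\max f)$. With $\varphi=(\varphi_1,\dots,\varphi_k)$, we get, at $x_0$,
$$f\le\hF\Big(\varphi-af^2-\frac12f^2\Big).$$
Clearly, $\varphi_j\le\rho_j^*$. By integrating \eqref{eq-phi} along the normal to $S_j$, we also have $\varphi_j\le\rho_j+C|x_0|^{3+\alpha}$ at $x_0$. A comparison with the solution in an inscribed ball gives $f(x_0)\ge d(x_0)\ge\theta|x_0|$. Let $y$ be either $\rho(x_0)$ or $\rho^*(x_0)$. Since $y_j\le|x_0|$, we obtain
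$$\varphi_j-af^2\le(1-c|x_0|^{1+\alpha})y_j\quad\text{at }x_0.$$
Therefore, by \eqref{eq-gprop},
$$f(x_0)\le g\big((1-c|x_0|^{1+\alpha})y\big)\le(1-c|x_0|^{1+\alpha})^{\frac12}g(y).$$
By Lemma \ref{lem-model}, the two values of $g(y)$ are $h(Tx_0)$ and $h(x_0)$. This proves \eqref{eq-sharp2}.
\end{proof}

\medskip
\noindent{\footnotesize Statements in \cite{HSW1,HSW2,SW} are quoted and numbered as in the arXiv versions.}

\end{document}
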